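\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{The domain of the Laplace--Beltrami operator and of its singular perturbations on generic 2D almost-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the domain of the closure of the Laplace--Beltrami operator $\Delta$ on every compact generic almost-Riemannian surface. It is the sum of a weighted Sobolev space and of a space of Poisson integrals on one side of each tangency point. These integrals make the usual $L^2$ estimate of second derivatives false, with a loss of exactly the power $1/4$ of the distance. For $\Delta-h/s^2$, where $s$ is a defining function of the singular set, we give a necessary and sufficient condition on the smooth function $h$ for the domain to be the intersection of the domains of the two terms, and we compute the domain under this condition. With tangency points, it was previously known only for $h$ strictly positive on the singular set.
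\end{abstract}

\section{Introduction}

An almost-Riemannian structure on a surface $M$ is given locally by two bracket-generating vector fields $X_1,X_2$, which serve as an orthonormal frame but may become collinear. Away from the set $\cZ$ of collinearity they define a Riemannian metric $g$, a volume $\omega$ and a Laplace--Beltrami operator $\Delta$, all of which blow up on $\cZ$. For a generic structure, $\cZ$ is a smooth curve and only three kinds of points occur~\cite{ABS}. Their simplest models have $X_1=\p_x$ and
\begin{enumerate}
\item $X_2=\p_y$ at a \emph{Riemannian point};
\item $X_2=x\p_y$ at a \emph{Grushin point};
\item $X_2=(y-x^2)\p_y$ at a \emph{tangency point}.
\end{enumerate}

Let $M$ be compact and without boundary, and let the structure be generic. Cut $M$ along $\cZ$ and let $\overline\Omega$ be one of the resulting connected surfaces, with interior $\Omega$. Let $s\ge0$ be a smooth defining function of $\p\Omega$. For a real function $h\in C^\infty(\overline\Omega)$ put
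$$
\tilde\Delta=\Delta-\frac{h}{s^2},\qquad D(\tilde\Delta)=C_c^\infty(\Omega).
$$
We study the closure of this operator in $L^2=L^2(\Omega,\omega)$, whose norm is denoted by $\|\cdot\|$.

Beschastnyi~\cite[Theorem 1.1]{B} proved that $D(\overline{\tilde\Delta})=sH^2_\cV$ if $h>0$ on $\p\Omega$. Here $H^2_\cV$ is the Sobolev space of the vector fields $sX_i$ and the measure $\omega/s^2$. When there are no tangency points, his theorem needs only $h\ne0$ on $\p\Omega$. The case $h=0$ is left open there. We solve it, and then turn to general $h$.

The answer has two ingredients. The first is a Sobolev space. The function
$$
\rho=(s+|\nabla s|^2)^{1/2}
$$
vanishes exactly at the tangency points. Let $\Hess u$ be the Hessian of $u$ \emph{for the conformal metric $s^2g$}, with its norm measured by $g$. Its $g$-trace is $\Delta u$. We denote by $\cW$ the space of all $u\in H^2_{loc}(\Omega)$ with finite norm
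$$
\|u\|_\cW=\|\rho^{-2}u\|+\|\rho^{-1}\nabla u\|+\|\Hess u\|.
$$

The second ingredient distinguishes the two sides of a tangency point. Near a tangency point $q\in\p\Omega$ there are coordinates in which $\Omega=\{f>0\}$, with $f=\pm(y-x^2)$, and $g$ has an orthonormal frame $b\,\p_x$, $ef\p_y$ with $b(q)=e(q)>0$; see Section~\ref{sec:geom}. We call $q$ \emph{convex} if $f=y-x^2$ and \emph{concave} if $f=x^2-y$. After the cut, each tangency point of $M$ gives one point of each type.

Let $\cT$ be the space of absolutely continuous functions $\phi$ on $\R$ which vanish outside $[-1,0]$ and satisfy
$$
\|\phi\|_\cT^2=\int|y|^{1/2}|\phi'(y)|^2\,dy<\infty .
$$
Let $p_t(y)=t/(\pi(t^2+y^2))$ be the Poisson kernel. For a concave point $q$ we set
\begin{equation}\label{eq:E}
E_q\phi(x,y)=\chi(x,y)\,\theta(y/f)\,(p_\sigma*\phi)(y),\qquad \sigma=\tfrac13f(x,y)^{3/2}.
\end{equation}
Here $\chi$ is a cut-off equal to $1$ near $q$, and $\theta\in C^\infty(\R)$ equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Finally, let $d$ be a continuous function on $\overline\Omega$ which equals $|x|+|y|^{1/3}$ near each concave point and is positive elsewhere. Near such a point it is comparable to the almost-Riemannian distance from that point.

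\begin{theorem}\label{thm:A}
\begin{enumerate}
\item The closure of the Laplace--Beltrami operator has domain
$$
D(\overline\Delta)=\cW+\sum_{q\ \mathrm{concave}}E_q\cT .
$$
The graph norm of $u$ is equivalent to the infimum of $\|w\|_\cW+\sum\|\phi_q\|_\cT$ over all decompositions $u=w+\sum E_q\phi_q$.
\item For $\phi\in\cT$, one has $E_q\phi\in\cW$ if and only if $\int|y|^{-5/2}|\phi|^2dy<\infty$.
\item Every $u\in D(\overline\Delta)$ satisfies $d^{1/4}\Hess u\in L^2$. If $\p\Omega$ has a concave point, then for every $\alpha<1/4$ and every connection $\nabla'$ on $\Omega$ there is $u\in D(\overline\Delta)$ with $d^\alpha|(\nabla')^2u|_g\notin L^2$.
\end{enumerate}
\end{theorem}

Thus $D(\overline\Delta)=\cW$ exactly when there are no concave points. The extra summand has a simple origin. On the concave side, the line at height $y<0$ misses $\cZ$ but carries a volume of order $|y|^{-1/2}$, concentrated in $|x|\lesssim|y|^{1/2}$. Conformally this region is a thin cusp, and an $L^2$ source placed in it acts on its surroundings as a single layer.

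We now allow a potential. At a tangency point $q$ put $\mu=\frac12|(X_1^2s+X_2^2s)(q)|>0$. If $h=O(\rho^2)$ at $q$, Taylor's formula gives unique numbers $\beta,\gamma$ such that
$$
h=\beta\mu s+\gamma|\nabla s|^2+O(\rho^3).
$$

\begin{definition}\label{def:adm}
At a convex point, the pair $(\beta,\gamma)$ is \emph{subcritical} if $\gamma<0$, or if $\gamma\ge0$ and $\beta>-2-2\sqrt{1+\gamma}$. At a concave point, it is \emph{subcritical} if
$$
\beta>\begin{cases}2-2\sqrt{1+\gamma},&\gamma\ge-7/16,\\ -5/4-4\gamma,&\gamma\le-7/16.\end{cases}
$$
The function $h$ is \emph{admissible} at $q$ if $h(q)>0$, or $h=O(\rho^2)$ with $(\beta,\gamma)$ subcritical, or $h=O(\rho^3)$.
\end{definition}

\begin{theorem}\label{thm:B}
Let $h\in C^\infty(\overline\Omega)$ be real and let $D(h/s^2)=\{u\in L^2:hu/s^2\in L^2\}$. The following are equivalent:
\begin{enumerate}
\item $h$ is admissible at every tangency point of $\p\Omega$;
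\item $D(\overline{\tilde\Delta})=D(\overline\Delta)\cap D(h/s^2)$;
\item $D(\overline{\tilde\Delta})\subset D(h/s^2)$.
\end{enumerate}
If they hold, then
\begin{equation}\label{eq:B}
D(\overline{\tilde\Delta})=\big(\cW\cap D(h/s^2)\big)+\sum_qE_q\cT ,
\end{equation}
where the sum runs over the concave points at which $h=O(\rho^3)$.
\end{theorem}

Nothing is required at Grushin points, where $h$ may vanish or change sign. So without tangency points, \eqref{eq:B} holds for every real $h$. With tangency points it holds, for instance, for every $h\ge0$ on $\overline\Omega$, since then either $h(q)>0$, or $h=O(\rho^2)$ with $\beta,\gamma\ge0$. We also obtain the exact range of validity of the formula of~\cite{B}.

\begin{corollary}\label{cor}
One has $D(\overline{\tilde\Delta})=sH^2_\cV$ if and only if $h$ has no zeros on $\p\Omega$ and is positive at all tangency points.
\end{corollary}

The proof has three steps.
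\begin{enumerate}
\item Integration by parts bounds $\|u\|_\cW$ by the graph norm and $\|\rho^{-2}u\|$.
\item The term $\|\rho^{-2}u\|$ can be dropped when certain one-dimensional limit operators have no kernel. For $h=0$ at a concave point, the constants are a kernel.
\item This kernel corresponds to the trace of $u$ on the half-line $\{x=0,\ y<0\}$. We bound the trace in $\cT$ and remove it with $E_q$.
\end{enumerate}

Let us compare with other earlier work. Essential self-adjointness in the absence of tangency points was proved in~\cite{BL} and generalised in~\cite{PRS,FPR}. It is a different question from ours, and we do not use it. Closures of curvature perturbations of $\Delta$ were described in~\cite{BBP,BQ}, again without tangency points. The operator $\Delta$ on a Grushin surface belongs to the critical case, for which~\cite{BQ} gives only a partial description. Domains of the related flat models are studied in~\cite{DG} on the half-line and in~\cite{MNS} on the half-space. The idea of finding a closure through model operators comes from~\cite{GKM,B}, although our limit operators are taken at another scale than those of~\cite{B} and need no groupoid. The contour identity in Lemma~\ref{lem:trace} is a weighted Rellich identity of the kind used in~\cite{LCB,CNS}.

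Section~\ref{sec:geom} introduces the model operators and the basic properties of $\cW$. Sections~\ref{sec:apriori} and~\ref{sec:limit} contain the first two steps. Theorem~\ref{thm:A} is proved in Section~\ref{sec:LB}, and Theorem~\ref{thm:B} and its corollary in Section~\ref{sec:pert}. Section~\ref{sec:final} gives examples and says what remains open.

\section{Almost-Riemannian geometry and Sobolev spaces}\label{sec:geom}

All our operators have real coefficients, so it suffices to prove estimates for real functions. We write $\lesssim$ and $\simeq$ for one-sided and two-sided bounds up to constants.

\subsection{Adapted charts and model operators}

Genericity is used only through the normal forms of~\cite{ABS}, also recalled in~\cite[Section 2]{B}. Near each point of $\cZ$ there are coordinates and an orthonormal frame with $X_1=\p_x$ and
$$
X_2=x\exp(\Psi)\,\p_y\qquad\text{or}\qquad X_2=(y-x^2\psi(x))\exp(\Psi)\,\p_y ,
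$$
where $\Psi(x,y)$ and $\psi(x)$ are smooth and $\psi(0)\ne0$.

In the second case we may assume $\psi(0)>0$ and take $x\sqrt{\psi(x)}$ as the new first coordinate. Thus every point of $\p\Omega$ is the origin of a chart in which
$$
\Omega=\{f>0\},\qquad X_1=b(x)\p_x,\qquad X_2=e(x,y)f\p_y,\qquad f\in\{x,\ y-x^2,\ x^2-y\},
$$
with $b,e$ smooth and positive. We arrange $b(0)=e(0)$ by rescaling $y$ if $f=x$, and by a dilation $(x,y)\mapsto(\lambda x,\lambda^2y)$ otherwise. Such a chart, restricted to a subset of $(-1,1)^2$, is called \emph{adapted}.

On $\Omega_0=\{f>0\}\subset\R^2$ we consider the model operators
$$
X=\p_x,\qquad Y=f\p_y,\qquad A=f\p_xf^{-1}\p_x,\qquad L=A+Y^2,
$$
$$
P=L-V,\qquad V=\frac{k}{f^2},\qquad k=\frac{hf^2}{b^2s^2}.
$$
The function $k$ is smooth up to the boundary. In local computations we use the model quantities
\begin{equation}\label{eq:model}
\omega=\frac{dx\,dy}{f},\qquad\nabla u=(Xu,Yu),\qquad \Hess u=(Au,YXu,Y^2u),\qquad\rho^2=f+f_x^2 .
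\end{equation}
In the two tangency models $\rho^2\simeq x^2+|y|$. If $h=O(\rho^2)$ there, then
\begin{equation}\label{eq:k}
k=\beta f+\gamma f_x^2+O(\rho^3),
\end{equation}
with the same $\beta,\gamma$ as in the introduction.

\begin{lemma}\label{lem:model}
In an adapted chart, the quantities $\omega$, $|\nabla u|$, $\rho$ and $|\Hess u|+|\nabla u|$ are comparable to their model versions. Moreover,
\begin{equation}\label{eq:diff}
b^{-2}\Delta u-Lu=O(|x|+|y|)\,Y^2u+O(|\nabla u|).
\end{equation}
\end{lemma}

\begin{proof}
Only the Hessian needs a computation. We have $[X_1,X_2]=aX_2$ with $a=X_1\log(ef)$. The Levi-Civita Hessian of $g$ therefore has components
$$
X_1^2u,\qquad X_2X_1u+aX_2u,\qquad X_2^2u-aX_1u .
$$
Passing to $s^2g$ adds $s^{-1}(\langle\nabla s,\nabla u\rangle g-ds\otimes du-du\otimes ds)$. Since $X_1\log s=a+O(1)$ and $X_2\log s=O(1)$, the components become $X_1^2u-aX_1u$, $X_2X_1u$ and $X_2^2u$, up to $O(|\nabla u|)$. With the same error they equal $b^2Au$, $be\,YXu$ and $e^2Y^2u$. Taking the trace gives~\eqref{eq:diff}.
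\end{proof}

Multiplication by a cut-off $\eta$ commutes with $\Hess$, $\Delta$ and $L$ up to terms bounded by a multiple of $|\nabla\eta||\nabla u|+|\Hess\eta||u|$. If $\eta\in C^\infty(\overline\Omega)$, then $|\Hess\eta|\lesssim1+\rho|\nabla\eta|/s$.

\subsection{The space $\cW$}

We shall use the classical Hardy inequality
\begin{equation}\label{eq:hardy}
\int_0^Rt^{-m-2}|u|^2dt\le\frac4{(m+1)^2}\int_0^Rt^{-m}|u'|^2dt,\qquad m>-1,\quad u(0)=0 .
\end{equation}

\begin{lemma}\label{lem:hardy}
For $u\in H^1_{loc}(\Omega)$ one has $\|u/s\|\lesssim\|\rho^{-1}\nabla u\|+\|\rho^{-2}u\|$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. In an adapted chart let $f(x_0,y)=0$ and $r=|f_x(x_0,y)|>0$. On the horizontal segment of length $cr$ which enters $\Omega$ at this point, with $c$ small, we have $\rho\simeq r$ and $f\simeq rt$, where $t=|x-x_0|$. For almost every $y$, both $u$ and $u_x$ belong to $L^2(dt/t)$, so $u$ vanishes at $t=0$. Then \eqref{eq:hardy} with $m=1$ gives $\int|u|^2f^{-3}dx\lesssim\int\rho^{-2}|u_x|^2f^{-1}dx$ on the segment. Outside the union of these segments, $s\gtrsim\rho^2$.
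\end{proof}

\begin{lemma}\label{lem:dense}
Let $u\in\cW$, and let $V$ be a continuous function on $\Omega$ with $Vu\in L^2$. Then there are $u_n\in C_c^\infty(\Omega)$, supported arbitrarily close to the support of $u$, such that $\|u_n-u\|_\cW+\|V(u_n-u)\|\to0$. In particular, $\cW\subset D(\overline\Delta)$.
\end{lemma}

\begin{proof}
We use bounded cut-offs which tend to $1$ pointwise, and finish by mollifying in a compact subset of $\Omega$. Convergence of the term with $V$ is then automatic.

Let $\eta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\rho^2$ is smooth and $|\nabla\rho^2|\lesssim\rho$. So $\eta_\lambda=\eta(\rho^2/\lambda)$ satisfies $|\nabla\eta_\lambda|\lesssim\rho^{-1}$ and $|\Hess\eta_\lambda|\lesssim s^{-1}$. By Lemma~\ref{lem:hardy} and dominated convergence, $\eta_\lambda u\to u$ in $\cW$ as $\lambda\to0$. The same lemma shows that $\cW$ is a $C^\infty(\overline\Omega)$-module. We may therefore assume that $f=x$ and that $u$ is supported in $x<1/2$.

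Put $u_1=u_x/x$. Both $x\p_xu_1=Au$ and $x\p_xu_y=YXu$ lie in $L^2$. Inequality \eqref{eq:hardy} with $m=0$, in the variable $|\log x|$, gives $u_1/\log x\in L^2$ and $u_y/\log x\in L^2$. Since $u$ vanishes at $x=0$,
$$
x^{-2}u(x,y)=\int_0^1\lambda\,u_1(\lambda x,y)\,d\lambda .
$$
Minkowski's inequality and the bound $|\log\lambda x|\lesssim(1+|\log\lambda|)|\log x|$ then give $u/(x^2\log x)\in L^2$.

Now cut off with $1-\eta(|\log x|/n)$. The commutator terms are bounded by a multiple of $n^{-1}(|u_1|+|u_y|+x^{-2}|u|)$ and are supported in $n\le|\log x|\le2n$. Hence they tend to zero in $L^2$.
\end{proof}

\section{An a priori estimate}\label{sec:apriori}

This section treats the three models together. In each of them, $f_{xx}$ and $f_y$ are constants.

\begin{proposition}\label{prop:apriori}
Let $u\in C_c^\infty(\Omega_0\cap(-1,1)^2)$ be real. Suppose that on its support
\begin{equation}\label{eq:kappa}
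|k|+\rho|k_x|+|Yk|\le\kappa\rho^2 .
\end{equation}
Then
\begin{gather}
\|u\|_\cW+\|Vu\|\le C_\kappa\big(\|Pu\|+\|\rho^{-2}u\|\big),\label{eq:ap1}\\
|\langle Lu,Vu\rangle|\le C\kappa\|u\|_\cW^2,\label{eq:ap2}
\end{gather}
where $C$ does not depend on $\kappa$.
\end{proposition}

Condition \eqref{eq:kappa} holds, for some $\kappa$, for every smooth $k$ in the Grushin model and for every smooth $k=O(\rho^2)$ in the tangency models.

\begin{proof}
Write $u=f^2w$ and $Z=f\p_x$. The fields $Y$ and $Z$ are skew-symmetric in $L^2(\omega)$, and
\begin{gather*}
Au=Z^2w+2f_xZw+2ff_{xx}w,\qquad Vu=kw,\\
Yu=f^2(Yw+2f_yw),\qquad Y^2u=\p_y(f^4w_y)+f_yf^2Yw+4f_y^2f^2w .
\end{gather*}
Consider the quantities
$$
n_0=\|\rho^{-2}f^2w\|,\quad n_1=\|fw\|,\quad n_2=\|\rho f^{1/2}w\|,\quad n_3=\|f^{3/2}\nabla w\|,\quad n_4=\|\rho f\nabla w\| .
$$
They satisfy $n_0\le n_1\le n_2$ and $n_4^2=n_3^2+\|f_xf\nabla w\|^2$.

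We pair $Pu$ with $f_xZw$. Integration by parts gives
\begin{align*}
\langle Z^2w+2f_xZw,\,f_xZw\rangle&=\int\big(2f_x^2-\tfrac12ff_{xx}\big)f^2(Xw)^2\,\omega,\\
\langle\p_y(f^4w_y),\,f_xZw\rangle&=\int\big(2f_x^2+\tfrac12ff_{xx}\big)f^2(Yw)^2\,\omega,\\
\langle kw,\,f_xZw\rangle&=-\tfrac12\int Z(kf_x)w^2\,\omega=O(\kappa n_2^2).
\end{align*}
The remaining terms are $O(n_4(n_1+n_3))$. Therefore
\begin{equation}\label{eq:n4}
n_4\lesssim\|Pu\|+n_2+n_3 .
\end{equation}
Next, the identity $\int(f_x^2+ff_{xx})w^2dxdy=-2\int ff_xww_x\,dxdy$ gives $n_2^2\le3n_1^2+2n_2n_3$, so
\begin{equation}\label{eq:n2}
n_2\lesssim n_1+n_3 .
\end{equation}
Pairing $Pu$ with $\rho^{-2}u$, and using $|\nabla\rho|\lesssim1$ and $|V|\le\kappa\rho^2f^{-2}$, we get
\begin{equation}\label{eq:grad}
\|\rho^{-1}\nabla u\|\lesssim\|Pu\|+n_1 .
\end{equation}
Since $f^2\nabla w=\nabla u-2fw\nabla f$ and $|\nabla f|\lesssim\rho$, it follows that
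$$
n_3^2\le n_4\|\rho^{-1}f^2\nabla w\|\lesssim n_4(\|Pu\|+n_1).
$$
Together with \eqref{eq:n4} and \eqref{eq:n2}, this yields $n_2+n_3+n_4\lesssim\|Pu\|+n_1$. H\"older's inequality gives $n_1\le n_2^{2/3}n_0^{1/3}$, and hence
\begin{equation}\label{eq:all}
n_1+n_2+n_3+n_4\lesssim\|Pu\|+n_0 .
\end{equation}

Another integration by parts gives
$$
\langle Lu,kw\rangle=\int\Big(-Zw\,Z(kw)+\big(2ff_{xx}k-Z(kf_x)\big)w^2-Yu\,Y(kw)\Big)\omega=O\big(\kappa(n_2+n_4)^2\big).
$$
Estimate \eqref{eq:all} for the zero potential now proves \eqref{eq:ap2}. Since $\|Vu\|^2=\langle Lu-Pu,Vu\rangle$, estimate \eqref{eq:all} for $V$ shows that $\|Vu\|$, and so $\|Lu\|$, is bounded by the right side of \eqref{eq:ap1}.

It remains to bound the Hessian. We have
$$
\int(fu_{xx}-f_xu_x)u_{yy}\,dxdy=\int(fu_{xy}^2-f_{xx}u_y^2)\,dxdy ,
$$
which leads to the Bochner-type identity
$$
\|Au\|^2+2\|YXu\|^2+\|Y^2u\|^2=\|Lu\|^2+2f_{xx}\|f^{-1/2}Yu\|^2-2f_y\langle Au,Yu\rangle .
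$$
As $\|f^{-1/2}Yu\|\lesssim n_1+n_3$, this identity, \eqref{eq:grad} and \eqref{eq:all} complete the proof.
\end{proof}

\section{Limit operators at tangency points}\label{sec:limit}

In this section $f=\pm(y-x^2)$ and $k$ satisfies \eqref{eq:k}.

\subsection{Cylindrical coordinates}

For $y\ne0$ set $z=x|y|^{-1/2}$ and $T=2|y|^{-1/2}$. Then $f=|y|F(z)$, where $z$ ranges over an interval $I$:
$$
\begin{array}{llll}
\text{(I)}&\text{convex model:}&F=1-z^2,&I=(-1,1);\\
\text{(II)}&\text{concave model, }y>0:&F=z^2-1,&I=\pm(1,\infty);\\
\text{(III)}&\text{concave model, }y<0:&F=z^2+1,&I=\R .
\end{array}
$$
In these coordinates $X=\frac T2\p_z$, $Y=\mp\frac12F(T\p_T+z\p_z)$ and $\omega=|y|F^{-1}dz\,dT$. Write $u=|y|^{1/2}U(z,T)$. Then
\begin{equation}\label{eq:cyl}
|y|^{1/2}Pu=P_\infty U+T^{-1}RU,\qquad P_\infty=F\p_zF^{-1}\p_z+F^2\p_T^2-V_0,\qquad V_0=\frac\beta F+\gamma\frac{F'^2}{F^2}.
\end{equation}
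Here $R$ is a second-order operator whose coefficients are bounded for $T$ large and $z$ in any compact set $K\subset I$. On each of the regions (I)--(III) we also have
\begin{equation}\label{eq:cylnorm}
\|Pu\|=\big\||y|^{1/2}Pu\big\|_{L^2(dzdT/F)},\qquad\|u/y\|=\|U\|_{L^2(dzdT/F)},\qquad\|U\|_{H^2(K\times\R)}\le C_K\|u\|_\cW .
\end{equation}
In case (III) we put
$$
[u]^2=\int_{y<0}|y|^{-5/2}|u(0,y)|^2dy=\int|U(0,T)|^2dT .
$$
The trace theorem gives $[u]\lesssim\|u\|_\cW$.

A Fourier transform in $T$ turns $P_\infty$ into the \emph{limit operators}
$$
P_\xi=F\p_zF^{-1}\p_z-\xi^2F^2-V_0,\qquad\xi\in\R .
$$

\subsection{Kernels of the limit operators}

Substitute $z=\sin\vartheta$, $\pm\cosh\vartheta$ or $\sinh\vartheta$ in cases (I), (II) and (III) respectively, and put $U=F^{3/4}\psi$. The equation $P_\xi U=0$ becomes
\begin{equation}\label{eq:ode}
-\psi''+(W+\xi^2F^3)\psi=0 .
\end{equation}
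With $a=\frac94+\beta+4\gamma$ and $c=\frac{15}4+4\gamma$, the function $W$ is the P\"oschl--Teller potential
$$
\text{(I)}\ \ \beta-4\gamma-\frac94+\frac c{\cos^2\vartheta},\qquad
\text{(II)}\ \ a+\frac c{\sinh^2\vartheta},\qquad
\text{(III)}\ \ a-\frac c{\cosh^2\vartheta}.
$$

Let $\lambda_0$ be the infimum of $\int(\psi'^2+W\psi^2)\,d\vartheta$ over test functions of unit $L^2$ norm. For $c>0$ write $c=l(l+1)$, where $l=2\sqrt{1+\gamma}-\frac12$. In case (I) with $\gamma\ge0$, the ground state is $\cos^{l+1}\vartheta$, and
$$
\lambda_0=\beta+2+2\sqrt{1+\gamma}.
$$
In case (III) we have $\lambda_0=a$ if $c\le0$. If $c>0$, the ground state is $\cosh^{-l}\vartheta$, and
$$
\lambda_0=a-l^2=\beta-2+2\sqrt{1+\gamma}.
$$
Note that $l\ge1$ exactly when $\gamma\ge-7/16$. So subcriticality has the following meaning:
\begin{itemize}
\item at a convex point, $\gamma<0$ or $\lambda_0>0$ in case (I);
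\item at a concave point, $a>1$ and $\lambda_0>0$ in case (III).
\end{itemize}

\begin{lemma}\label{lem:kernel}
Let $P_\xi U=0$ on $I$ and $\int_I(F^{-3}+\gamma^2F^{-5})|U|^2dz<\infty$. If $(\beta,\gamma)$ is subcritical, then $U=0$. If $\beta=\gamma=0$, then $U=0$ in case (II), and $U$ is constant in case (III).
\end{lemma}

\begin{proof}
We may take $U$ real. A finite endpoint of $I$ is a regular singular point with exponents $1\pm\sqrt{1+\gamma}$. If $\gamma<0$, both have real part less than $2$, and integrability of $F^{-5}U^2$ forces $U=0$. If $\gamma\ge0$, integrability of $F^{-3}U^2$ excludes the smaller exponent, so $\psi$ vanishes to order at least $5/2$ at the endpoint.

Consider an infinite endpoint, say $\vartheta=+\infty$. Under our assumptions $a>1$, so the potential in \eqref{eq:ode} exceeds some $a'>1$ for large $\vartheta$. If $\psi\psi'>0$ at such a point, then $|\psi|\gtrsim\exp(\sqrt{a'}\,\vartheta)$ from there on. This contradicts $\int\psi^2F^{-1}d\vartheta=\int U^2F^{-3}dz<\infty$. So $\psi\psi'\le0$ near infinity. Its derivative $\psi'^2+(W+\xi^2F^3)\psi^2$ is then integrable, and $\psi\psi'\to0$.

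In the cases that remain we may thus integrate by parts and obtain
$$
\int\big(\psi'^2+(W+\xi^2F^3)\psi^2\big)d\vartheta=0 .
$$
In case (II), where now $\gamma\ge0$, we have $W>0$, so $\psi=0$. In cases (I) and (III) the same follows from $\lambda_0>0$. Finally, if $\beta=\gamma=0$ in case (III), then $\lambda_0=0$. So $\psi$ is a multiple of the ground state $\cosh^{-3/2}\vartheta=F^{-3/4}$.
\end{proof}

\begin{lemma}\label{lem:quasi}
Suppose that $(\beta,\gamma)$ is not subcritical. Consider case (I) for a convex point and case (III) for a concave point. Then there are $\xi\in\R$ and $U_n\in C_c^\infty(I)$ such that $P_\xi U_n\to0$ in $L^2(dz/F)$, while $U_n$ converges locally uniformly to a non-zero function.
\end{lemma}

\begin{proof}
We first find a non-zero solution of $P_\xi U=0$ which satisfies, at both ends of $I$,
\begin{equation}\label{eq:growth}
|U|+F|U'|\lesssim F^2\quad\text{in case (I)},\qquad|U|+|zU'|\lesssim|z|^{5/2}\quad\text{in case (III)}.
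\end{equation}
In case (III) with $a\le1$, take $\xi=0$. Infinity is then a regular singular point with growth exponents $\frac32\pm\sqrt a$, and every solution satisfies \eqref{eq:growth}.

Otherwise $\lambda_0\le0$, with $\gamma\ge0$ in case (I) and $c>0$ in case (III). If $\lambda_0=0$, take $\xi=0$ and the explicit ground state. If $\lambda_0<0$, consider for $\xi>0$ the Friedrichs realisation of the operator in \eqref{eq:ode}. Its potential tends to $+\infty$ at both ends, so its resolvent is compact. Its lowest eigenvalue is concave, hence continuous, in $\xi^2>0$. This eigenvalue is negative for small $\xi$ and positive for large $\xi$, so it vanishes for some $\xi$. In case (I) the corresponding $U$ has exponent $1+\sqrt{1+\gamma}\ge2$ at both ends. In case (III) the functions $\psi,\psi'$ are bounded. Thus \eqref{eq:growth} holds.

Let $U_n=\eta(|\log F|/n)U$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$. In case (I), $P_\xi U_n=O(1/n)$ on a set of $dz/F$-measure $O(n)$, and it vanishes elsewhere. In case (III), $P_\xi U_n=O(|z|^{1/2}/n)$ and its support lies in $\log|z|\simeq n$. In both cases its squared norm is $O(1/n)$.
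\end{proof}

\subsection{Removing the lower-order term}

\begin{proposition}\label{prop:rellich}
The following estimates hold for all $u\in C_c^\infty(\Omega_0)$ supported in a sufficiently small neighbourhood of the origin.
\begin{enumerate}
\item If $(\beta,\gamma)$ is subcritical, then $\|u\|_\cW+\|Vu\|\lesssim\|Pu\|$.
\item In the concave model, $\|u\|_\cW\lesssim\|Lu\|+[u]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts at once, taking $k=0$ in the second. If the estimate fails, then by Proposition~\ref{prop:apriori} there are $u_n$, with supports shrinking to the origin, such that
$$
\|\rho^{-2}u_n\|=1,\qquad\|Pu_n\|\to0,\qquad\|u_n\|_\cW+\|Vu_n\|\lesssim1 .
$$
In the second part we also have $[u_n]\to0$. By Lemma~\ref{lem:hardy}, $\|u_n/f\|$ is bounded. Since $k=\gamma\rho^2+O(f+\rho^3)$, so is $\|\gamma\rho^2f^{-2}u_n\|$. In cylindrical coordinates this gives
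$$
\iint(F^{-3}+\gamma^2F^{-5})|U_n|^2dz\,dT\lesssim1 .
$$

\emph{Step 1: $U_n\to0$ in $L^2(K\times\R)$ for every compact $K\subset I$.} Suppose that these norms stay bounded below along a subsequence. By \eqref{eq:cyl} and \eqref{eq:cylnorm}, we have $\|P_\infty U_n\|_{L^2(K_n\times\R)}\to0$ for compact intervals $K_n$ which exhaust $I$ slowly enough. Let $\hat U_n(z,\xi)$ be the Fourier transform in $T$, and set
$$
m_n(\xi)=\int_K|\hat U_n|^2dz,\qquad r_n(\xi)=\int_{K_n}|P_\xi\hat U_n|^2dz .
$$
In the second part, when $I=\R$, add $|\hat U_n(0,\xi)|^2$ to $r_n$. Then $\eps_n=n^{-1}+\int r_n\,d\xi$ tends to zero. By Plancherel's theorem the functions
$$
M_n(\xi)=\xi^2m_n(\xi)+\eps_n^{-1}r_n(\xi)+\int_I(F^{-3}+\gamma^2F^{-5})|\hat U_n|^2dz
$$
have bounded integrals, whereas $\int m_n\,d\xi$ is bounded below. Hence there are $\xi_n$ with $M_n(\xi_n)<Cm_n(\xi_n)$.

The numbers $\xi_n$ are bounded. By the interior estimate for $P_{\xi_n}$, the functions $m_n(\xi_n)^{-1/2}\hat U_n(\cdot,\xi_n)$ are bounded in $H^2_{loc}(I)$. A subsequence converges in $C^1_{loc}(I)$ to a function $U$ with $\|U\|_{L^2(K)}=1$ and $P_\xi U=0$ for some $\xi$. By Fatou's lemma, $U$ satisfies the integrability condition of Lemma~\ref{lem:kernel}. In the second part with $I=\R$, we also have $U(0)=0$. Lemma~\ref{lem:kernel} gives $U=0$, a contradiction.

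\emph{Step 2: the remaining regions.} On $\{f\le\delta\rho^2\}$, the norm of $\rho^{-2}u_n$ is at most $\delta\|u_n/f\|$. Together with Step 1, this shows that $\rho^{-2}u_n\to0$ in $L^2(\{|z|\le z_0\})$ for every $z_0$. This settles the convex case.

In the concave case, let $v$ be a test function supported in $\{|y|\le\delta x^2,\ |x|\le\delta\}$. There $f_x/f=(2+O(\delta))/x$ and $V=(\beta+4\gamma+O(\delta))/x^2$. Also $Y^2(fx^{-4})=fx^{-4}$. Integration by parts gives
$$
-\langle Pv,fx^{-4}v\rangle\ge\int\Big((1-C\delta)\frac{v_x^2}{x^4}+(\beta+4\gamma-5-C\delta)\frac{v^2}{x^6}\Big)dxdy .
$$
By \eqref{eq:hardy} with $m=4$, the right side is at least $(a-1-C'\delta)\int x^{-6}v^2dxdy$. As $a>1$, we can fix $\delta$ so that
\begin{equation}\label{eq:ext}
\|\rho^{-2}v\|^2\lesssim|\langle Pv,fx^{-4}v\rangle| .
\end{equation}

Take $v=\zeta u_n$ with $\zeta=\eta(y/x^2)$, where $\eta\in C_c^\infty(-\delta,\delta)$ equals $1$ near $0$. The commutator $[L,\zeta]u_n$ is bounded in $L^2$. Like $1-\zeta$, it is supported in a fixed region $\{|z|\le z_0\}$, where $\rho^{-2}u_n\to0$. So the right side of \eqref{eq:ext} tends to zero, and therefore $\|\rho^{-2}u_n\|\to0$. This is a contradiction.
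\end{proof}

By Lemma~\ref{lem:dense}, the second estimate extends to all $u\in\cW$ supported sufficiently close to the origin.

\section{Closure of the Laplace--Beltrami operator}\label{sec:LB}

In the next two subsections $f=x^2-y$ and $E=E_q$. We denote by $\mathsf M$ the Hardy--Littlewood maximal operator and by $\mathsf H$ the Hilbert transform, with multiplier $-i\operatorname{sgn}\xi$. Both are bounded on $L^2(\R,|y|^{\pm1/2}dy)$, because $|y|^{\pm1/2}$ are $A_2$ weights~\cite[Chapter V]{Stein}. For a function $v(t,y)$ on the half-plane, $\p v$ and $\p^2v$ denote its Euclidean gradient and Hessian.

\subsection{The Poisson operator}

By the Cauchy--Schwarz inequality, each $\phi\in\cT$ is H\"older continuous of order $1/4$, with constant $O(\|\phi\|_\cT)$. The space $C_c^\infty(-1,0)$ is dense in $\cT$, since $\phi'$ can be approximated by test functions of mean zero.

\begin{lemma}\label{lem:E}
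For $\phi\in\cT$,
$$
\|LE\phi\|+\|d^{1/4}\Hess E\phi\|+\|\nabla E\phi\|+\|\rho^{-1}E\phi\|\lesssim\|\phi\|_\cT .
$$
If $\phi\in C_c^\infty(-1,0)$, then $E\phi\in\cW$.
\end{lemma}

\begin{proof}
Let $v(t,y)=(p_t*\phi)(y)$, $\phi_1=|\phi'|+|\mathsf H\phi'|$ and $N=\mathsf M\phi_1$. We have $v_y=p_t*\phi'$, $v_t=-p_t*\mathsf H\phi'$ and $t|\p p_t|=p_t$. Hence $|\p v|+t|\p^2v|\lesssim p_t*\phi_1\le N$, and
\begin{equation}\label{eq:N}
|v(t,y)-\phi(y)|\le tN(y),\qquad\int|y|^{1/2}N^2dy\lesssim\|\phi\|_\cT^2 .
\end{equation}

The function $E\phi$ is supported in $S=\{y\le f\}\cap(-1,1)^2$, where $f\simeq\rho^2$ and $\sigma\simeq\rho^3$. Put $G=(p_\sigma*\phi_1)(y)$. We claim that
\begin{equation}\label{eq:two}
\|y\rho^{-1}N\|_{L^2(S)}+\|d^{1/4}\rho\,G\|_{L^2(S)}\lesssim\|\phi\|_\cT .
\end{equation}
The first bound follows from \eqref{eq:N} and $\int(x^2+|y|)^{-2}dx\simeq|y|^{-3/2}$. For the second we must estimate $\int_Sd^{1/2}G^2dxdy$. Where $|x|^3\le|y|$, we use $G\le N(y)$ and integrate in $x$, which gives $C\int|y|^{1/6+1/3}N^2dy$. Where $|y|\le|x|^3$, we have $\sigma\simeq|x|^3$. So $p_\sigma(y-\cdot)\lesssim p_\sigma(x^3-\cdot)$ and $G\lesssim N(x^3)$. Integration in $y$ gives $C\int|x|^{7/2}N(x^3)^2dx$, which is again a multiple of $\int|y|^{1/2}N^2dy$. This proves \eqref{eq:two}.

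Let $u=v(\sigma,y)$. From $\sigma_x=xf^{1/2}$ and $Y\sigma=-\frac32\sigma$ we find
\begin{align*}
Au&=(f^2+yf)v_{tt}-yf^{-1/2}v_t,\\
YXu&=xf^{1/2}\big(fv_{ty}-\tfrac32\sigma v_{tt}-\tfrac12v_t\big),\\
Y^2u&=f^2v_{yy}-3f\sigma v_{ty}+\tfrac94\sigma^2v_{tt}-fv_y+\tfrac94\sigma v_t .
\end{align*}
Since $v_{tt}+v_{yy}=0$, it follows that on $S$
$$
|\nabla u|\lesssim\rho^2G,\qquad|\Hess u|\lesssim\rho\,G,\qquad|Lu|\lesssim|y|\rho^{-1}N+\rho^2G .
$$
As $\rho\lesssim d^{1/4}$, estimate \eqref{eq:two} controls $\nabla u$, $d^{1/4}\Hess u$ and $Lu$.

Derivatives of $\theta(y/f)$ are supported where $y\simeq\rho^2$ is positive. There $\phi(y)=0$ and $|u|\le\sigma N$, so the commutator terms are $O(\rho N)=O(y\rho^{-1}N)$. On the part of $S$ where $\chi$ varies, $\sigma$ is bounded below, so all derivatives of $u$ are $O(\|\phi\|_\cT)$.

H\"older continuity gives $|u|\le|\phi(y)|+C\rho^{3/4}\|\phi\|_\cT$. Hence
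$$
\|\rho^{-1}E\phi\|^2\lesssim\int|y|^{-3/2}|\phi|^2dy+\|\phi\|_\cT^2\int_S\rho^{-5/2}dxdy\lesssim\|\phi\|_\cT^2 ,
$$
by \eqref{eq:hardy} with $m=-1/2$.

Finally, let $\phi\in C_c^\infty(-1,0)$. Then $v$ is smooth up to $t=0$, and $v=O(t)$ near the origin. So the three functions in the norm $\|E\phi\|_\cW$ are $O(\rho)$, and $\rho\in L^2(S)$.
\end{proof}

A change of $\chi$ changes $E$ by a bounded operator from $\cT$ to $\cW$. We may thus assume that $\chi$ is supported in the neighbourhood given by Proposition~\ref{prop:rellich}(2).

\begin{lemma}\label{lem:overlap}
Let $\phi\in\cT$ and let $K$ be a compact interval of positive length. The following are equivalent:
\begin{enumerate}
\item[(a)] $E\phi\in\cW$;
\item[(b)] $y^{-1}E\phi\in L^2(\{y<0,\ z\in K\})$;
\item[(c)] $\int|y|^{-5/2}|\phi|^2dy<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). On the region in (b) we have $\omega\simeq|y|^{-1/2}dz\,dy$, and near the origin $|E\phi-\phi(y)|\lesssim|y|^{3/2}N(y)$. So (b) implies (c) by \eqref{eq:N}.

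For $\phi\in C_c^\infty(-1,0)$, Proposition~\ref{prop:rellich}(2), Lemma~\ref{lem:E} and \eqref{eq:N} give
$$
\|E\phi\|_\cW\lesssim\|\phi\|_\cT+\big\||y|^{-5/4}\phi\big\|_{L^2(\R)} .
$$
Any $\phi$ satisfying (c) is a limit of test functions in the norm on the right, as one sees by first cutting off at $|y|\simeq1/n$. So (c) implies (a).
\end{proof}

\subsection{The trace on the negative half-axis}

\begin{lemma}\label{lem:trace}
Let $u\in C_c^\infty(\Omega_0\cap(-1,1)^2)$, and let $\phi(y)=u(0,y)$, extended by zero for $y\ge0$. Then $\|\phi\|_\cT\lesssim\|Lu\|+\|\nabla u\|$.
\end{lemma}

\begin{proof}
We use coordinates which are nearly isothermal. With $y_+=\max(y,0)$, put
$$
\delta=|x|-\sqrt{y_+},\qquad\tau=\int_{\sqrt{y_+}}^{|x|}(r^2-y)\,dr .
$$
Then $\tau_x=f\operatorname{sgn}x$, $\tau_y=-\delta$ and $f\delta/3\le\tau\le f\delta$. The map $(\tau,y)$ is a $C^1$ diffeomorphism from each half $\Omega_0\cap\{\pm x>0\}$ onto $\{t>0\}$, and $dt\,dy=f^2\omega$. It carries $u$ to Lipschitz functions $u_\pm(t,y)$ with bounded support and boundary value $\phi$.

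For $\eta\in C_c^\infty(-\infty,0)$ let $v=p_t*\eta$ and $v^*=(p_\tau*|\eta|)(y)$. The function $v(\tau,y)$ is locally Lipschitz on $\Omega_0$, so
$$
-\langle Lu,v(\tau,y)\rangle=\sum_\pm\iint\Big(\p_tu_\pm\,v_t+(\p_y-\delta\p_t)u_\pm\,(\p_y-\delta\p_t)v\Big)dt\,dy .
$$
By Green's formula, the terms without $\delta$ add up to $2\int\eta\,\mathsf H\phi'\,dy$. On the support of $u$ we have $\delta\le1$, $f|\p u_\pm|\lesssim|\nabla u|$ and $f\delta|\p v|\le3\tau|\p v|\le3v^*$. Therefore
\begin{equation}\label{eq:dual}
\Big|\int\eta\,\mathsf H\phi'\,dy\Big|\lesssim\big(\|Lu\|+\|\nabla u\|\big)\,\|v^*\|_{L^2(\{|y|<1\})} .
\end{equation}

For $y<0$ we use $v^*\le\mathsf M\eta(y)$ and $\int dx/f=\pi|y|^{-1/2}$. For $0<y<1$, the support of $\eta$ is at distance at least $y$ from $y$. Comparing $p_\tau$ with $p_y$ then gives $v^*\le\min(1,2\tau/y)\,\mathsf M\eta(y)$. Moreover,
$$
\int\min(1,\tau/y)^2\,\frac{dx}f\lesssim y^{-1/2},
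$$
because $f\ge\delta^2$ everywhere and $\tau^2/(y^2f)\le3$ for $\delta\le\sqrt y$. The maximal theorem now gives $\|v^*\|^2_{L^2(\{|y|<1\})}\lesssim\int|y|^{-1/2}\eta^2dy$. By \eqref{eq:dual} and duality,
$$
\int_{-\infty}^0|y|^{1/2}(\mathsf H\phi')^2dy\lesssim\big(\|Lu\|+\|\nabla u\|\big)^2 .
$$

The left side equals $\|\phi\|_\cT^2$. Indeed, $\Phi=\phi'+i\mathsf H\phi'$ extends holomorphically to the upper half-plane, with $\Phi(\zeta)=O(|\zeta|^{-1})$ at infinity. So $\int_\R\Phi(\zeta)^2\zeta^{1/2}d\zeta=0$. The integrand is real for $\zeta>0$, and the imaginary part of this identity is
$$
\int_{-\infty}^0|y|^{1/2}\big(\phi'^2-(\mathsf H\phi')^2\big)dy=0 .
$$
\end{proof}

\begin{proposition}\label{prop:dec}
Let $u\in C_c^\infty(\Omega_0)$ be supported in a sufficiently small neighbourhood of the origin, and let $\phi=u(0,\cdot)$. Then
$$
\|\phi\|_\cT+\|u-E\phi\|_\cW+\|d^{1/4}\Hess u\|+\|\rho^{-1}u\|\lesssim\|Lu\|+\|u\| .
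$$
\end{proposition}

\begin{proof}
The first term is bounded by Lemma~\ref{lem:trace}, since $\|\nabla u\|^2\le\|Lu\|\|u\|$. We may assume that $\chi=1$ on the support of $u$. The function $w=u-E\phi$ lies in $\cW$, and $|w(0,y)|\le|y|^{3/2}N(y)$ by \eqref{eq:N}. So $[w]\lesssim\|\phi\|_\cT$. Proposition~\ref{prop:rellich}(2) and Lemma~\ref{lem:E} then bound $\|w\|_\cW$. The last two terms are bounded by writing $u=w+E\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Near Grushin and convex points we have $\|u\|_\cW\lesssim\|Lu\|+\|u\|$, by Propositions~\ref{prop:apriori} and~\ref{prop:rellich}(1). Near concave points we have Proposition~\ref{prop:dec}. Combining these estimates with \eqref{eq:diff}, we find that for each $\eps>0$, every point of $\p\Omega$ has a neighbourhood in which test functions satisfy
\begin{equation}\label{eq:small}
\|b^{-2}\Delta u-Lu\|\le\eps\|Lu\|+C_\eps\|u\| .
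\end{equation}
So, after shrinking the neighbourhoods, we may replace $L$ by $\Delta$ in the three local estimates.

Take a finite partition of unity $\chi_j$ subordinate to these neighbourhoods and to $\Omega$, with each $\chi_j$ constant near every tangency point. The commutators $[\Delta,\chi_j]$ are supported where $\rho\gtrsim1$. Lemma~\ref{lem:hardy}, applied to $u$ times a cut-off vanishing near the tangency points, gives
\begin{equation}\label{eq:comm}
\|[\Delta,\chi_j]u\|\le C(\|\nabla u\|+\|u\|)\le\eps\|\Delta u\|+C_\eps\|u\|,\qquad u\in C_c^\infty(\Omega).
\end{equation}
For a concave point $q$, put $\phi_q=(\chi_ju)(0,\cdot)$, where $\chi_j(q)=1$; we may arrange that there is such a $j$. The local estimates and interior elliptic regularity give
$$
\Big\|u-\sum E_q\phi_q\Big\|_\cW+\sum\|\phi_q\|_\cT\lesssim\|\Delta u\|+\|u\| .
$$
This decomposition is linear in $u$, so it extends by continuity to $D(\overline\Delta)$.

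Conversely, $\cW$ embeds continuously in $D(\overline\Delta)$ by Lemma~\ref{lem:dense}. By Lemma~\ref{lem:E} and \eqref{eq:diff}, the operator $E_q$ maps $C_c^\infty(-1,0)$ into $\cW$, and $\|\Delta E_q\phi\|+\|E_q\phi\|\lesssim\|\phi\|_\cT$. So it maps $\cT$ continuously into $D(\overline\Delta)$. This proves the first part. The second part is Lemma~\ref{lem:overlap}, and the first claim of the third part follows from Lemma~\ref{lem:E}.

It remains to prove sharpness. Given a connection, we have $((\nabla')^2u)(Y,Y)=Y^2u+Qu$ for some vector field $Q$. If the last claim failed, the closed graph theorem would give
\begin{equation}\label{eq:false}
\|d^\alpha(Y^2+Q)E\phi\|\lesssim\|\phi\|_\cT .
\end{equation}
For fixed $t>0$, the functions $\p_tp_t$, $\p_yp_t$ and $\p_y^2p_t$ are analytic and linearly independent. So there are $\phi^1,\phi^2,\phi^3\in C_c^\infty(-1,0)$ whose Poisson extensions $v^j$ have linearly independent triples $(v^j_t,v^j_y,v^j_{yy})$ at $(1/3,0)$.

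Let $\phi^j_\lambda(y)=\phi^j(y/\lambda^3)$ and $u_j=E\phi^j_\lambda$. Then $\|\phi_\lambda^j\|_\cT^2\simeq\lambda^{-3/2}$. In the variables $x=\lambda x'$, $y=\lambda^3y'$, we have $u_j\to v^j(x'^3/3,y')$ in $C^2$ near $(1,0)$ as $\lambda\to0$. Also $\lambda X=\p_{x'}$ and $\lambda Y\to x'^2\p_{y'}$. Hence the matrix with rows $(\lambda Xu_j,\lambda Yu_j,\lambda^2Y^2u_j)$ has a uniformly bounded inverse on a fixed neighbourhood of $(1,0)$.

The numbers $\lambda^2(Y^2+Q)u_j$ are obtained by applying this matrix to a vector whose last entry is $1$. So $\sum_j|(Y^2+Q)u_j|^2\gtrsim\lambda^{-4}$ on a set of $\omega$-measure $\simeq\lambda^2$, on which $d\simeq\lambda$. Now \eqref{eq:false} gives $\lambda^{2\alpha-2}\lesssim\lambda^{-3/2}$, that is, $\alpha\ge1/4$. \qed

\section{Closure of the perturbed operator}\label{sec:pert}

\subsection{The local estimate}

\begin{proposition}\label{prop:sep}
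The estimate
\begin{equation}\label{eq:sep}
\|Lu\|+\|Vu\|\lesssim\|Pu\|+\|u\|
\end{equation}
holds for all test functions supported in some neighbourhood of $q\in\p\Omega$ if and only if $q$ is a Grushin point or $h$ is admissible at $q$.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} It is enough to bound one of the two terms on the left. Grushin points are covered by Proposition~\ref{prop:apriori}, and subcritical pairs by Proposition~\ref{prop:rellich}. If $k(0)>0$ at a tangency point, then $\nabla f(0)=0$, and near the origin
$$
-\langle Pu,f^{-2}u\rangle\ge\int(k-|\nabla f|^2)f^{-4}u^2\,\omega\gtrsim\|f^{-2}u\|^2 .
$$
This gives \eqref{eq:sep}.

There remains a concave point with $k=O(\rho^3)$. Let $u$ be supported in $\{\rho<\eps\}$, and write $\|u\|_L=\|Lu\|+\|u\|$. The constants below do not depend on $\eps$.

Put $\zeta=1-\theta(y/(2f))$. The function $E\phi$ vanishes on the support of $\zeta$, so Proposition~\ref{prop:dec} gives $\|\zeta u\|_\cW+\|[L,\zeta]u\|\lesssim\|u\|_L$. Consider the identity
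$$
\|V\zeta u\|^2=\langle L(\zeta u),V\zeta u\rangle-\langle[L,\zeta]u,V\zeta u\rangle-\langle\zeta Pu,V\zeta u\rangle .
$$
For the first term we use \eqref{eq:ap2} with $\kappa=O(\eps)$. For the second we use that $|V|\lesssim\eps\rho^{-2}$ where $\zeta$ varies. It follows that $r=Pu+V\zeta u$ satisfies
$$
\|r\|\lesssim\|Pu\|+\sqrt\eps\,\|u\|_L .
$$

We have $Lu=r+(1-\zeta)Vu$. Split $u=u_e+u_o$ into its even and odd parts in $x$; the operator $L$ preserves parity. Since $k=c_1x^3+c_2xy+O(\rho^4)$, the even part of $(1-\zeta)V$ is bounded and its odd part is $O(\rho^{-1})$. Therefore
$$
\|Lu_e\|\lesssim\|r\|+\|u\|+\|\rho^{-1}u_o\|,\qquad\|Lu_o\|\lesssim\|r\|+\|u\|+\|\rho^{-1}u_e\| .
$$
As $[u_o]=0$, Proposition~\ref{prop:rellich}(2) gives $\|\rho^{-1}u_o\|\lesssim\eps\|Lu\|$. Proposition~\ref{prop:dec} gives $\|\rho^{-1}u_e\|\lesssim\|u_e\|_L$. Altogether,
$$
\|Lu\|\lesssim\|Pu\|+\|u\|+\sqrt\eps\,\|Lu\| ,
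$$
and \eqref{eq:sep} follows for small $\eps$.

\emph{Necessity.} Assume \eqref{eq:sep} at a tangency point where $h$ is not admissible. Suppose first that $k=O(\rho^2)$. Then $(\beta,\gamma)$ is neither subcritical nor zero, and in particular $V_0\ne0$ almost everywhere. For non-zero $U\in C_c^\infty(I)$ and $\eta\in C_c^\infty(1,2)$, test \eqref{eq:sep} on
\begin{equation}\label{eq:test}
u_n=|y|^{1/2}n^{-1/2}\eta(T/n)\exp(i\xi T)\,U(z).
\end{equation}
Here $\|u_n\|\to0$. By \eqref{eq:cyl} and \eqref{eq:cylnorm}, the limit of \eqref{eq:sep} gives $\|V_0U\|\le C\|P_\xi U\|$ in $L^2(dz/F)$. This contradicts Lemma~\ref{lem:quasi}.

Otherwise $k(0)<0$, or $k(0)=0$ and $k_x(0)\ne0$. In both cases there are points $q_n=(x_n,y_n)\to0$ with $f(q_n)=x_n^2>0$ and $k(q_n)\le-c_0|x_n|$ for some $c_0>0$. Put $\ell_n=|V(q_n)|^{-1/2}=O(|x_n|^{3/2})$, and rescale by
$$
x=x_n+\ell_nx',\qquad y=y_n+\ell_nx_n^2y' .
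$$
On compact sets, $f/f(q_n)\to1$, $k/k(q_n)\to1$ and $\ell_nf_x/f\to0$. So the coefficients of $\ell_n^2P$ converge to those of $\Delta_{\R^2}+1$. Then \eqref{eq:sep} implies $\|U\|\le C\|(\Delta_{\R^2}+1)U\|$ in $L^2(\R^2)$ for all test functions $U$. This is false, because the symbol of $\Delta_{\R^2}+1$ has real zeros.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the global estimate
\begin{equation}\label{eq:global}
\|\Delta u\|+\|hs^{-2}u\|\lesssim\|\tilde\Delta u\|+\|u\|,\qquad u\in C_c^\infty(\Omega).
\end{equation}
By \eqref{eq:comm}, it is equivalent to the same estimate near each point of $\p\Omega$. By \eqref{eq:small}, the latter is equivalent to \eqref{eq:sep}. So Proposition~\ref{prop:sep} shows that \eqref{eq:global} is equivalent to statement~1. Statement~2 implies statement~3, and statement~3 implies \eqref{eq:global} by the closed graph theorem.

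Now assume statement~1, and let $D_h$ be the right side of \eqref{eq:B}. It suffices to show that
$$
D_h\subset D(\overline{\tilde\Delta})\subset D(\overline\Delta)\cap D(h/s^2)\subset D_h .
$$
The middle inclusion follows from \eqref{eq:global}.

For the first inclusion, Lemma~\ref{lem:dense} gives $\cW\cap D(h/s^2)\subset D(\overline{\tilde\Delta})$. If $h=O(\rho^3)$ at a concave point $q$, then
\begin{equation}\label{eq:VE}
\|hs^{-2}E_q\phi\|\lesssim\|\rho^{-1}E_q\phi\|\lesssim\|\phi\|_\cT .
\end{equation}
Approximating $\phi$ by test functions, we get $E_q\cT\subset D(\overline{\tilde\Delta})$.

For the last inclusion, let $u=w+\sum E_q\phi_q$ as in Theorem~\ref{thm:A}, with $hu/s^2\in L^2$. Let $q$ be a concave point at which $h$ is not $O(\rho^3)$. Then $|V|\gtrsim|y|^{-1}$ near $q$ on some region $\{y<0,\ z\in K\}$. So $u/y$ is square integrable there, and hence so is $y^{-1}E_q\phi_q$. By Lemma~\ref{lem:overlap}, $E_q\phi_q\in\cW$, and we absorb this term into $w$. After doing so at all such points, \eqref{eq:VE} shows that $w\in D(h/s^2)$. Thus $u\in D_h$.
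\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the Leibniz rule, $sH^2_\cV$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|s^{-2}u\|+\|s^{-1}\nabla u\|+\|\Hess u\|$. Pairing $\Delta u$ with $s^{-2}u$ shows that the middle term is bounded by the other two. So $sH^2_\cV=\cW\cap D(s^{-2})$ by Lemma~\ref{lem:dense}, and sufficiency follows from \eqref{eq:B}.

Conversely, suppose that the domain is $sH^2_\cV$. Then $h$ is admissible at all tangency points by Theorem~\ref{thm:B}, and the closed graph theorem gives
$$
\|s^{-2}u\|\lesssim\|u\|_\cW+\|hs^{-2}u\| .
$$
If $h$ vanishes at a Grushin point, take $u_n=x^2\eta(|\log x|/n)\eta(ny)$ with $0\ne\eta\in C_c^\infty(1,2)$. The left side is $\simeq1$ and the right side is $O(1/n)$, which is impossible. If $h$ vanishes at a tangency point, then $h=O(\rho^2)$ there, and we take the functions \eqref{eq:test}. The right side is bounded by Proposition~\ref{prop:apriori}, while the left side is $\simeq n^2$. So $h$ has no zeros on $\p\Omega$, and admissibility forces $h>0$ at the tangency points.
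\end{proof}

\section{Conclusions and final remarks}\label{sec:final}

At a concave point, the pair $(\beta,\gamma)=(0,0)$ lies on the boundary of the subcritical region. The Laplace--Beltrami operator is therefore unstable there. For example, $h=-\eps s$ is not admissible for any $\eps>0$. So the condition $h\ge0$ on $\p\Omega$ alone does not imply \eqref{eq:B}.

A second example is the curvature Laplacian $\Delta-c\mathcal K$ of~\cite{BBP,BQ}, where $\mathcal K$ is the Gaussian curvature. For a frame $\p_x$, $f\p_y$ one has $\mathcal K=(ff_{xx}-2f_x^2)/f^2$. Hence $(\beta,\gamma)=(2c,-2c)$ at a concave point. For $c\le7/32$, subcriticality would mean $\sqrt{1-2c}>1-c$, and for $c\ge7/32$ it would mean $c<5/24$. Both are impossible. So if $\p\Omega$ has a concave point, then for every real $c\ne0$ the domain of the closure contains a function $u$ for which neither $\Delta u$ nor $\mathcal Ku$ is square integrable.

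For non-admissible $h$, Theorem~\ref{thm:B} shows that the natural formula for the domain is false, but we have not found a replacement. We have not treated non-generic structures or higher dimensions.

\end{document}
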